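\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dL}{\mathrm{d}_L}
\newcommand{\dLs}{\mathrm{d}_L^*}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Auteq}{Auteq}
\DeclareMathOperator{\Autex}{Auteq^{ex}}
\DeclareMathOperator{\Hp}{pr_{\mathcal{H}}}

\newtheorem{theorem}{Theorem}[section]
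\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Deformations of generalized complex structures\\ on arbitrary transitive Courant algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Kuranishi theorem for generalized complex structures on all transitive Courant algebroids over compact manifolds. The exact case is due to Gualtieri and the $\G$-flat case to Cort\'es and Pilatus. The Kuranishi family is locally complete whether or not it is obstructed, the classifying map is holomorphic, and deformations only need to be small in the $C^0$-norm. The proof uses a holomorphic heat flow. We also prove the conjecture of Cort\'es and Pilatus that the autoequivalences and the exact autoequivalences of a transitive Courant algebroid form tame Fr\'echet Lie groups.
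\end{abstract}

\tableofcontents

\section{Introduction}

\emph{Generalized complex structures}, due to Hitchin~\cite{Hit} and Gualtieri~\cite{Gua}, place complex and symplectic geometry in a common framework. They are defined on \emph{Courant algebroids}. The basic examples are the \emph{exact} Courant algebroids, with underlying bundle $TM\oplus T^*M$. A \emph{transitive} Courant algebroid has underlying bundle $TM\oplus\G\oplus T^*M$ for a bundle $\G$ of quadratic Lie algebras. In heterotic supergravity $\G$ is the adjoint bundle of the gauge fields~\cite{GF}, and is typically non-abelian.

This paper is about deformations of generalized complex structures up to \emph{autoequivalences}, the symmetries of the Courant algebroid. For exact Courant algebroids, Gualtieri~\cite{Gua} adapted Kuranishi's argument~\cite{Kur} and obtained a finite-dimensional family containing all small deformations up to equivalence. Cort\'es and Pilatus~\cite{CP}, building on their Nash--Moser proof of Kuranishi's theorem~\cite{CP0}, extended this to \emph{$\G$-flat} transitive Courant algebroids. For these, $\G$ is a trivial bundle of abelian Lie algebras and the associated connection and curvature data are trivial. They posed the general transitive case as a long-term goal. We settle that case, with a stronger conclusion.

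\begin{theorem*}[cf.\ Theorem~\ref{thm:main}]
Let $L$ be a generalized complex structure on a transitive Courant algebroid over a compact manifold $M$. There is a holomorphic family $\kappa(z)$ of generalized almost complex deformations of $L$, parametrized by a neighborhood $\mathcal W$ of $0$ in $H^2(M,L)$, whose integrable members are given by the zero set $K$ of a holomorphic map $\phi\colon\mathcal W\to H^3(M,L)$. Moreover, there is a holomorphic map $\rho\colon\mathcal U\to\mathcal W$, defined on a $C^0$-neighborhood of $0$ in $\Gamma(\Lambda^2L^*)$, such that every integrable $\varphi\in\mathcal U$ is carried to $\kappa(\rho(\varphi))$ by an exact autoequivalence depending smoothly on $\varphi$. The family over $K$ is locally complete at each of its points and semi-universal at $0$.
\end{theorem*}

In~\cite{Gua,CP} local completeness is stated for $\phi\equiv0$, although the gauge fixing performed there does not use this assumption. Apart from the class of Courant algebroids, two features of the theorem are, to our knowledge, new even in the exact case. The first is that no derivative of $\varphi$ has to be small. For instance, if $H^2(M,L)=0$, then every generalized complex structure uniformly close to $L$ is equivalent to $L$. The second is that holomorphic families have holomorphic classifying maps. This holds over non-reduced parameter spaces too (Proposition~\ref{prop:nonreduced}), as it does for complex manifolds~\cite{Dou}. We also determine when two members of the family are related by an exact isotopy within the family, and deduce that the family is universal if $H^1(M,L)=0$. These statements parallel results of Wavrik~\cite{Wav} and Meersseman~\cite{Mee} on complex structures.

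The proof does not apply an implicit function theorem to the action of the autoequivalences. Instead we follow the evolution equation
\[
\partial_t\varphi=-\Delta_L\varphi-[\varphi,\dLs\varphi]-\tfrac12\dLs[\varphi,\varphi].
\]
It is parabolic, and its right-hand side is a complex polynomial in $\varphi$. Its small stationary points are the $\kappa(z)$, and it moves an integrable $\varphi$ along its gauge orbit. Moser's method~\cite{Mos} then produces the required autoequivalence. Combining a gauge direction with a geometric equation to obtain a parabolic system is the idea of DeTurck's trick~\cite{DeT}. That systems of this shape accept $C^0$-small data is known from work of Simon~\cite{Sim} and Koch and Lamm~\cite{KL} on the Ricci--DeTurck flow. We prove the estimates we need directly.

The route proposed in~\cite{CP} was a different one. It rests on the conjecture that the autoequivalences and the exact autoequivalences of any transitive Courant algebroid form tame Lie groups, acting smooth tamely on sections. We prove this conjecture in Theorem~\ref{thm:groups}. Such Lie group structures were constructed by Rubio and Tipler~\cite{RT} for exact and odd exact Courant algebroids (in the ILH category), by Heck~\cite{Heck} for the autoequivalences in the exact case, and in~\cite{CP} in the $\G$-flat case. The exact autoequivalences form an immersed subgroup, and we show by an example that it need not be closed.

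\textbf{Outline.} Section~\ref{sec:prelim} fixes notation and recalls the Maurer--Cartan equation and the Hodge theory of $L$. Section~\ref{sec:groups} treats the groups of autoequivalences and their action on deformations. The deformation theorem is proved in Section~\ref{sec:main}. The examples of Section~\ref{sec:examples} show that transitivity cannot be dropped and that the $C^0$-norm cannot be replaced by an $L^p$-norm with $p<\infty$. The parabolic estimates are in Appendix~\ref{sec:app}.

\section{Generalized complex structures on Courant algebroids}\label{sec:prelim}

Throughout, $M$ is a compact connected $n$-manifold without boundary and $\Gamma$ denotes smooth sections. A map between open subsets of complex Fr\'echet spaces is \emph{holomorphic} if it is smooth with complex linear derivative.

\subsection{Courant algebroids}

A \emph{Courant algebroid} is a vector bundle $E\to M$ with a non-degenerate symmetric bilinear form $\langle\cdot,\cdot\rangle$, a bilinear bracket on $\Gamma(E)$ and an anchor $\pi\colon E\to TM$, such that
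\begin{gather*}
[u,[v,w]]=[[u,v],w]+[v,[u,w]],\qquad \pi(u)\langle v,w\rangle=\langle[u,v],w\rangle+\langle v,[u,w]\rangle,\\
\langle[u,v]+[v,u],w\rangle=\pi(w)\langle u,v\rangle .
\end{gather*}
It follows that $[u,hv]=h[u,v]+\pi(u)(h)v$ for functions $h$, and that $[u,v](x)$ depends only on the $1$-jets of $u$ and $v$ at $x$. We call $E$ \emph{transitive} if $\pi$ is surjective.

Let $\GL(E)$ be the group of vector bundle isomorphisms $F\colon E\to E$ covering a diffeomorphism $f$. It acts on sections by $Fu=F\circ u\circ f^{-1}$. The subgroup preserving the scalar product and the bracket is the group $\Auteq(E)$ of \emph{autoequivalences}. A \emph{derivation} covering $X\in\X(M)$ is an operator $D$ on $\Gamma(E)$ with
\[
D(hu)=hDu+X(h)u,\qquad X\langle u,v\rangle=\langle Du,v\rangle+\langle u,Dv\rangle,\qquad D[u,v]=[Du,v]+[u,Dv].
\]
The derivations form a Lie algebra $\Der(E)$. The \emph{inner} derivation $\ad(v)=[v,\cdot]$ covers $\pi(v)$. Since $[D,\ad(v)]=\ad(Dv)$, the inner derivations form an ideal $\mathfrak h$.

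\begin{definition}
The \emph{exact isotopy} generated by a smooth path $v_t\in\Gamma(E)$ is the path $F_t\in\GL(E)$ with $F_0=\id$ and $\partial_t(F_tu)=-[v_t,F_tu]$ for all $u\in\Gamma(E)$. The endpoints $F_1$ of exact isotopies are the \emph{exact autoequivalences}. They form the set $\Autex(E)$.
\end{definition}

The isotopy $F_t$ is the flow of a time-dependent linear vector field on $E$ over $\pi(v_t)$, so it exists as long as $v_t$ is defined. It consists of autoequivalences because $\ad(v_t)$ is a derivation. The identity $F\ad(v)F^{-1}=\ad(Fv)$ for $F\in\Auteq(E)$ shows that $\Autex(E)$ is a normal subgroup of $\Auteq(E)$.

We use the following part of the structure theorem of Chen, Sti\'enon and Xu.

\begin{theorem}[\cite{CSX}]\label{thm:CSX}
Let $E$ be transitive. Then $E\cong TM\oplus\G\oplus T^*M$ for a bundle $\G$ of quadratic Lie algebras, where $\pi$ is the first projection and
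$\langle X+r+\alpha,Y+s+\beta\rangle=\frac12(\alpha(Y)+\beta(X))+\langle r,s\rangle_\G$.
There are $R\in\Omega^2(M,\G)$ and a connection $\nabla$ on $\G$, preserving the bracket and the scalar product and with curvature $\ad_R$, such that
\begin{gather*}
[X+r,Y+s]\equiv\mathcal L_XY+R(X,Y)+\nabla_Xs-\nabla_Yr+[r,s]_\G \mod \Omega^1(M),\\
[X+r+\alpha,\beta]=\mathcal L_X\beta,\qquad[\alpha,Y+s]=-\iota_Y\dd\alpha .
\end{gather*}
\end{theorem}

\subsection{Generalized complex structures}

A \emph{generalized almost complex structure} is a maximal isotropic subbundle $L\subset E_\C$ with $E_\C=L\oplus\bar L$. It is \emph{integrable}, or a \emph{generalized complex structure}, if $\Gamma(L)$ is closed under the bracket. Fix an integrable $L$, identify $\bar L$ with $L^*$ by the scalar product, and put $\A^k=\Gamma(\Lambda^kL^*)$.

\subsubsection{Deformations}

By~\cite[Thm 2.6]{LWX}, $(L,\bar L)$ is a Lie bialgebroid. Hence the differential $\dL$ of $L$ and the Schouten bracket of $\bar L$ make $\A^\bullet$ a differential graded Lie algebra, with $\A^k$ in degree $k-1$. The bracket is a bidifferential operator of total order one. For $\varphi\in\A^2$ put
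\[
\mu(\varphi)=\dL\varphi+\tfrac12[\varphi,\varphi],\qquad \dd_\varphi=\dL+[\varphi,\cdot\,].
\]
Then $\dd_\varphi$ is the derivative of $\mu$ at $\varphi$, and
\begin{equation}\label{eq:bianchi}
\dd_\varphi^2=[\mu(\varphi),\cdot\,],\qquad \dd_\varphi\mu(\varphi)=0 .
\end{equation}
For $u\in L$ write $u^\varphi=u+\iota_u\varphi$, and let $L_\varphi=\{u^\varphi:u\in L\}$. We call $\varphi$ a \emph{generalized almost complex deformation} if $L_\varphi\cap\overline{L_\varphi}=0$. This holds whenever $\varphi$ is $C^0$-small. If $L_\varphi$ is also integrable, $\varphi$ is a \emph{generalized complex deformation}. We write $F\cdot\varphi=\varphi'$ if $F(L_\varphi)=L_{\varphi'}$.

\begin{lemma}\label{lem:bracket}
For $\varphi\in\A^2$, $\eta\in\A^1$ and $\ell,u,w\in\Gamma(L)$,
\[
\langle[\ell^\varphi+\eta,u^\varphi],w^\varphi\rangle=\bigl(\iota_\ell\mu(\varphi)-\dd_\varphi\eta\bigr)(u,w).
\]
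In particular, $L_\varphi$ is integrable if and only if $\mu(\varphi)=0$.
\end{lemma}

\begin{proof}
The case $\eta=0$ is the computation behind~\cite[Thm 6.1]{LWX}. Its terms of degree one and two in $\varphi$ are written out in~\cite[App.~A]{CP}. It remains to expand $\langle[\eta,u^\varphi],w^\varphi\rangle$ in $\varphi$. The term of degree zero is $\langle[\eta,u],w\rangle=-\dL\eta(u,w)$, by the second and third axioms. By the second axiom, the term of degree one is
\[
\pi(\eta)\varphi(u,w)-\varphi(\pr_L[\eta,u],w)-\varphi(u,\pr_L[\eta,w])=[\eta,\varphi](u,w)=-[\varphi,\eta](u,w).
\]
The term of degree two vanishes because $\bar L$ is isotropic and involutive.
\end{proof}

\subsubsection{Families of deformations}

Since the Kuranishi space may be singular, we allow arbitrary subsets as parameter spaces.

\begin{definition}\label{def:complete}
Let $S$ be a subset of a finite-dimensional manifold (resp.\ complex manifold) $D$. A \emph{smooth} (resp.\ \emph{holomorphic}) \emph{family over $S$} is a smooth (resp.\ holomorphic) map $\varphi\colon D\to\A^2$ whose values on $S$ are generalized complex deformations.

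A family $\kappa\colon\mathcal W\to\A^2$ over $K\subset\mathcal W$ is \emph{locally complete at $z\in K$} if the following holds. Let $\varphi$ be a smooth family over $S\subset D$ with $\varphi(s_0)=\kappa(z)$ for some $s_0\in S$. Then, after shrinking $D$ around $s_0$, there are smooth maps $\tau\colon D\to\mathcal W$ and $s\mapsto F_s\in\Autex(E)$ with $\tau(s_0)=z$, $\tau(S)\subset K$, $F_{s_0}=\id$ and
\[
F_s\cdot\varphi(s)=\kappa(\tau(s))\qquad\text{for all }s\in S.
\]
We call $\tau$ a \emph{classifying map}. The family is \emph{semi-universal} at $z$ if in addition $D\tau(s_0)$ is determined by $\varphi$ whenever $S=D$. It is \emph{universal} at $z$ if the germ of $\tau|_S$ is always determined by $\varphi$.
\end{definition}

Here $\Autex(E)$ carries the manifold structure of Theorem~\ref{thm:groups} below.

\subsubsection{The Lie algebroid complex}

From now on $E$ is transitive. Choose a Hermitian metric on $L$. Up to a factor $i$, the symbol of $\dL$ at $\alpha\in T^*M$ is exterior multiplication by $\sigma(\alpha)=\alpha\circ\pi|_L$. If $\alpha$ is real and $\sigma(\alpha)=0$, then $\alpha\circ\pi$ also vanishes on $\bar L$, so $\alpha=0$. Thus the complex is elliptic, as observed in~\cite{CP}, and $|\alpha|_g=|\sigma(\alpha)|$ defines a Riemannian metric $g$.

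Let $\dLs$ be the adjoint of $\dL$ for the $L^2$-product $(\cdot,\cdot)$ given by the density of $g$. The Laplacian $\Delta_L=\dL\dLs+\dLs\dL$ has scalar symbol $|\alpha|_g^2$. So for a Hermitian connection $\nabla$ on $L$ it differs from $\nabla^*\nabla$ by an operator of order one. We have the Hodge decomposition
\[
\A^k=\im\dL\oplus\mathcal H^k\oplus\im\dLs ,
\]
with harmonic projection $\Hp$, and we identify the cohomology $H^k(M,L)$ with $\mathcal H^k$. We use the norms $\|\psi\|_k^2=\sum_{j\le k}\int_M|\nabla^j\psi|^2$ and $\|\psi\|_{C^k}=\max_{j\le k}\sup|\nabla^j\psi|$. Constants $C$ and $C_k$ depend only on these fixed data and on $k$.

\begin{lemma}\label{lem:coercive}
There are $\eps_1,c>0$ such that the following holds for $\varphi\in\A^2$ with $\|\varphi\|_{C^1}<\eps_1$.
\begin{enumerate}
\item $\operatorname{Re}(\dd_\varphi\psi,\dL\psi)\ge c\|\psi\|_1^2$ for all $\psi\in\im\dLs$.
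\item $\dLs\dd_\varphi$ is a bijection of $\im\dLs$, and its inverse depends holomorphically on $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\im\dLs$ we have $\|\psi\|_1\le C\|\dL\psi\|_0$. Together with $\|[\varphi,\psi]\|_0\le C\|\varphi\|_{C^1}\|\psi\|_1$ this gives~1. For small $\eps_1$, the operator $P_\varphi=\Delta_L+\Hp+\dLs[\varphi,\cdot\,]$ is elliptic and satisfies $\operatorname{Re}(P_\varphi\psi,\psi)\ge c\|\psi\|_1^2$ for all $\psi$. Hence it is an isomorphism $W^{k+2,2}\to W^{k,2}$ for every $k\ge0$, and its inverse is holomorphic in $\varphi$. It restricts to $\dLs\dd_\varphi$ on $\im\dLs$. If $P_\varphi\psi\in\im\dLs$, then $\Hp\psi=0$ and $\dL\dLs\psi=0$, so $\psi\in\im\dLs$.
\end{proof}

\section{Autoequivalences as tame Lie groups}\label{sec:groups}

We use the following facts from~\cite[Part II, \S\S2.2, 2.3, 3.3]{Ham}. The sections of a fiber bundle over $M$ form a tame manifold. Nonlinear differential operators, composition of maps and inversion of diffeomorphisms are smooth tame. Green's operators of elliptic complexes are tame.

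The group $\GL(E)$ is open in the space of sections of the bundle whose fiber over $x$ consists of all isomorphisms $E_x\to E_y$, $y\in M$. Embed $E$ in $M\times\R^N$. Then $F\in\GL(E)$ is described by $f\in\Diff(M)$ and a matrix-valued function $\hat F$. The product is $(f_1\circ f_2,(\hat F_1\circ f_2)\hat F_2)$, the inverse is the pointwise inverse composed with $f^{-1}$, and $Fu=(\hat Fu)\circ f^{-1}$. So $\GL(E)$ is a tame Lie group acting smooth tamely on $\Gamma(E)$. Through this action we regard its Lie algebra as a Lie algebra of operators on $\Gamma(E)$.

\begin{theorem}\label{thm:groups}
Let $E$ be a transitive Courant algebroid over a compact manifold.
\begin{enumerate}
\item $\Auteq(E)$ is an embedded tame Lie subgroup of $\GL(E)$, with Lie algebra $\Der(E)$.
\item The ideal $\mathfrak h$ of inner derivations is closed and has finite codimension. The group $\Autex(E)$ is a tame Lie group with Lie algebra $\mathfrak h$, and its inclusion in $\Auteq(E)$ is a smooth tame immersion.
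\item The smooth paths in $\Autex(E)$ starting at $\id$ are the exact isotopies. The endpoints of a smooth family of exact isotopies form a smooth map into $\Autex(E)$.
\end{enumerate}
In particular, both groups act smooth tamely on $\Gamma(E)$.
\end{theorem}

\subsection{Autoequivalences covering the identity}

Let $\mathfrak a\subset\Gamma(\End E)$ be the space of derivations covering the zero vector field, and let $\mathfrak i=\mathfrak a\cap\mathfrak h=\ad\Gamma(\ker\pi)$. The first lemma is a jet version of the classical fact that the logarithm of an algebra automorphism near the identity is a derivation.

\begin{lemma}\label{lem:log}
Let $D\in\Gamma(\End E)$, and suppose that all eigenvalues of all $D_x$ have modulus less than $\pi/2$. Then $\exp D\in\Auteq(E)$ if and only if $D\in\mathfrak a$.
\end{lemma}

\begin{proof}
The exponential of an element of $\mathfrak a$ is an autoequivalence. For the converse, consider a linear map $\beta\colon V\otimes V\to W$ of finite-dimensional spaces, and endomorphisms $D_V$, $D_W$ with eigenvalues of modulus less than $\pi/2$. Put $D'=D_V\otimes1+1\otimes D_V$ and assume that $e^{D_W}\beta=\beta e^{D'}$. The eigenvalues of $D'$ and $D_W$ have modulus less than $\pi$. Interpolating the principal logarithm, we find a single polynomial $p$ with $p(e^{D'})=D'$ and $p(e^{D_W})=D_W$. Therefore $D_W\beta=\beta D'$.

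Apply this to the bracket $J^1_xE\otimes J^1_xE\to E_x$, with $D_V(j^1_xu)=j^1_x(Du)$ and $D_W=D_x$. The map $D_V$ acts as $1\otimes D_x$ on the subspace $T_x^*M\otimes E_x$ and as $D_x$ on the quotient $E_x$, so it has the same eigenvalues as $D_x$. Its exponential is the map induced by $\exp D$. We conclude that $D$ is a derivation of the bracket. The same argument for the scalar product, with $W=\R$ and $D_W=0$, shows that $D$ is skew.
\end{proof}

\begin{proposition}\label{prop:split}
The spaces $\mathfrak i\subset\mathfrak a$ are tame direct summands of $\Gamma(\End E)$, and $\mathfrak a/\mathfrak i$ is finite-dimensional. The map $\ad\colon\Gamma(\ker\pi)\to\mathfrak i$ has a tame linear right inverse.
\end{proposition}

\begin{proof}
We use Theorem~\ref{thm:CSX}. Since $\nabla$ preserves the bracket of $\G$, the center $\mathcal Z\subset\G$ and $\ad\G\subset\End\G$ are parallel subbundles. The connection is flat on $\mathcal Z$. For $D\in\Gamma(\End E)$, let $T(D)\in\Gamma(\End\G)$ and $a(D)\in\Omega^1(M,\G)$ be the components $\G\to\G$ and $TM\to\G$. Let $b(D)\in\Omega^2(M)$ be the skew part of the component $TM\to T^*M$.

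Let $D\in\mathfrak a$. Applying $D$ to $[u,hv]$ gives $\pi D=0$, and skew-symmetry then gives $D|_{T^*M}=0$. So $D$ is determined by $(T,a,b)$. The $\G$-components of the derivation identity for $[X,r]$ and $[X,Y]$, and its $T^*M$-component for $[X,Y]$, give
\begin{equation}\label{eq:der}
\nabla_XT=-\ad_{a(X)},\qquad \dd_\nabla a=TR,\qquad\text{and}\quad \dd b=0\ \text{ if }T=0,\ a=0 .
\end{equation}
For $r\in\Gamma(\G)$ the derivation $\ad(r)$ has $T=\ad_r$ and $a=-\nabla r$. For $\alpha\in\Omega^1(M)$ the derivation $\ad(\alpha)$ has $T=0$, $a=0$ and $b=-\dd\alpha$.

Choose a projection $\pr_{\mathcal Z}\colon\G\to\mathcal Z$ and a bundle map $j\colon\End\G\to\G$ with $\ad_{j(T)}=T$ for $T\in\ad\G$. By Hodge theory there are tame linear maps $Q_{\mathcal Z}$ and $Q$ that assign primitives to exact forms in $\Omega^1(M,\mathcal Z)$ and $\Omega^2(M)$ respectively. For any $D\in\Gamma(\End E)$ put
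\begin{align*}
S_1D&=j(T(D)), & D_1&=D-\ad(S_1D),\\
S_2D&=-Q_{\mathcal Z}\pr_{\mathcal Z}a(D_1), & D_2&=D_1-\ad(S_2D),\\
S_3D&=-Q\,b(D_2), & D_3&=D_2-\ad(S_3D).
\end{align*}
Then $S=S_1+S_2+S_3\colon\Gamma(\End E)\to\Gamma(\ker\pi)$ is tame linear, and $D_3=D-\ad(SD)$.

Now let $D\in\mathfrak a$ and use~\eqref{eq:der} three times. First, $T(D)$ defines a parallel section of $\End\G/\ad\G$. If this section vanishes, then $T(D_1)=0$, so $a(D_1)$ is a closed $\mathcal Z$-valued form. If its class in $H^1(M,\mathcal Z)$ vanishes, then $T(D_2)=0$ and $a(D_2)=0$, so $b(D_2)$ is closed. If its class in $H^2(M,\R)$ vanishes, then $D_3=0$. Each of the three conditions amounts to finitely many continuous linear equations. Hence $\ad\circ S=\id$ on a closed subspace $\mathfrak a'\subset\mathfrak a$ of finite codimension, and $\mathfrak a'\subset\mathfrak i$.

Let $\ad(v_1),\dots,\ad(v_p)$ be a basis of a complement of $\mathfrak a'$ in $\mathfrak i$. By the Hahn--Banach theorem there are continuous functionals $l_1,\dots,l_p$ on $\Gamma(\End E)$ that vanish on $\mathfrak a'$ and are dual to this basis. Continuous linear maps of finite rank are tame, so
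\[
S'D=S\Bigl(D-\sum_kl_k(D)\ad(v_k)\Bigr)+\sum_kl_k(D)v_k
\]
is tame. It satisfies $\ad\circ S'=\id$ on $\mathfrak i$, so $\ad\circ S'$ is a tame projection onto $\mathfrak i$. A further correction of finite rank gives a tame projection onto $\mathfrak a$.
\end{proof}

\subsection{The Lie group structures}

Choose $\lambda\colon TM\to E$ with $\pi\lambda=\id$. For a $C^1$-small vector field $X$, the maps $f_t(x)=\exp^g_x(tX_x)$, $0\le t\le1$, form an isotopy. Let $X_t=\dot f_t\circ f_t^{-1}$, and let $\Sigma(X)$ be the endpoint of the exact isotopy $F_t$ generated by $\lambda(X_t)$. Then $\Sigma(X)$ covers $f_1$, and $F_t=\Sigma(tX)$.

\begin{lemma}
The map $X\mapsto\Sigma(X)\in\GL(E)$ is smooth tame.
\end{lemma}

\begin{proof}
Fix a connection $\nabla^E$ on $E$. Then $[\lambda Y,u]=\nabla^E_Yu+\Theta(j^1Y)u$ for a bundle map $\Theta\colon J^1TM\to\End E$. Along the geodesic $t\mapsto f_t(x)$, the map $F_t|_{E_x}$ solves the linear ordinary differential equation
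\[
\tfrac{\nabla^E}{\dd t}F_t=-\Theta\bigl(j^1_{f_t(x)}X_t\bigr)F_t .
\]
By the chain rule, $j^1_{f_t(x)}X_t$ is a smooth function of $t$ and $j^1_xX$. So $\Sigma(X)|_{E_x}$ is a smooth function of $j^1_xX$. In other words, $\Sigma$ is a nonlinear differential operator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
1. On a small convex neighborhood of $0$ in $\X(M)\oplus\Gamma(\End E)$ define
\[
\Xi(X,D)=\Sigma(X)\exp D .
\]
This is a tame chart of $\GL(E)$. Indeed, its inverse reads off $X$ from the diffeomorphism covered by $F$ and sets $D=\log(\Sigma(X)^{-1}F)$. Since $\Sigma(X)\in\Auteq(E)$, Lemma~\ref{lem:log} shows that $\Xi(X,D)\in\Auteq(E)$ if and only if $D\in\mathfrak a$. By Proposition~\ref{prop:split}, $\Xi$ is a tame submanifold chart for $\Auteq(E)$, and its translates cover the group. The tangent space at $\id$ is $\ad(\lambda\X(M))\oplus\mathfrak a=\Der(E)$.

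2. We have $\mathfrak h=\ad(\lambda\X(M))\oplus\mathfrak i$, so $\mathfrak h$ is closed and $\mathfrak q=\Der(E)/\mathfrak h\cong\mathfrak a/\mathfrak i$ is finite-dimensional. We now imitate the construction of the flux homomorphism in symplectic geometry. Let $\tilde G$ be the universal cover of the identity component of $\Auteq(E)$, and let $G_{\mathfrak q}$ be the simply connected Lie group of $\mathfrak q$. By~\cite[Thm 8.1]{Mil}, a continuous homomorphism from the Lie algebra of a simply connected Fr\'echet Lie group to that of a regular Lie group integrates to a smooth homomorphism. Finite-dimensional Lie groups are regular. So the quotient map $D\mapsto\bar D$ integrates to $\chi\colon\tilde G\to G_{\mathfrak q}$.

An exact isotopy has logarithmic derivative in $\mathfrak h$, so its lift to $\tilde G$ lies in $\ker\chi$. This applies to $t\mapsto\Sigma(tX)$. Hence, in the lifted chart,
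\[
\chi(\Xi(X,D))=\exp\bar D\qquad(D\in\mathfrak a).
\]
For small $D$ the right-hand side is trivial exactly when $D\in\mathfrak i$. Thus the identity component $N$ of $\ker\chi$ is an embedded tame Lie subgroup of $\tilde G$ with Lie algebra $\mathfrak h$. It contains the lifts of all exact isotopies. It is generated by the elements $\Sigma(X)\exp(\ad v)$ with $v\in\Gamma(\ker\pi)$, and these are exact. So the image of $N$ in $\Auteq(E)$ is $\Autex(E)$. The kernel of $N\to\Autex(E)$ is discrete, and $\Autex(E)$ inherits the required structure from $N$.

3. A smooth family of exact isotopies lifts to a smooth map into $\tilde G$ with values in $N$, which gives the second claim and half of the first. A smooth path in $\Autex(E)$ has a smooth logarithmic derivative in $\mathfrak h$. By Proposition~\ref{prop:split} this derivative equals $-\ad(v_t)$ for a smooth path $v_t$.
\end{proof}

The word ``immersion'' cannot be improved.

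\begin{proposition}\label{prop:notclosed}
There is an exact Courant algebroid over $T^4$ for which $\Autex(E)$ is not closed in $\Auteq(E)$, and hence not embedded.
\end{proposition}

\begin{proof}
On $M=\R^4/\Z^4$ let $\beta=\dd x^3\wedge\dd x^4$ and $H=(\dd x^1+\sqrt2\,\dd x^2)\wedge\beta$. Let $E=TM\oplus T^*M$ with bracket
$[X+\alpha,Y+\gamma]=\mathcal L_X(Y+\gamma)-\iota_Y\dd\alpha+\iota_Y\iota_XH$.
For a two-form $B$ write $e^B(Y+\gamma)=Y+\gamma+\iota_YB$. The exact isotopy generated by $X_t+\alpha_t$ is $(f_t)_*e^{B_t}$, where $f_t$ is the flow of $X_t$ and
\[
\dot B_t=f_t^*(\dd\alpha_t-\iota_{X_t}H),\qquad B_0=0 .
\]
Taking $X_t=-p\,\partial_1-q\,\partial_2$ with $p,q\in\Z$, and $\alpha_t=0$, shows that $e^{c\beta}$ is exact for $c\in\Z+\sqrt2\,\Z$. Conversely, suppose that $f_1=\id$. The integral of $B_1$ over the $(x^3,x^4)$-torus is then, up to sign, the integral of $H$ over the $3$-cycle swept out by this torus. So it lies in $\Z+\sqrt2\,\Z$. Thus $\Autex(E)$ meets the one-parameter group $\{e^{c\beta}:c\in\R\}$ in a dense proper subgroup. An embedded Lie subgroup is locally closed, hence closed.
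\end{proof}

So the exact autoequivalences form a Lie subgroup in the sense of an integral leaf, as in~\cite{RT}, but not always a submanifold in the sense of~\cite[App.~B]{CP}. The deformation argument of~\cite{CP} uses only a chart at the identity and is not affected by this distinction.

\subsection{Exact isotopies acting on deformations}

Let $\varphi$ be a generalized almost complex deformation. Every $v\in\Gamma(E)$ decomposes uniquely as $v=\ell^\varphi+\eta$ with $\ell\in\Gamma(L)$ and $\eta\in\A^1$. Since $L_\varphi$ contains no nonzero real vector, $v\mapsto\eta$ is an isomorphism of real vector bundles $E\to\bar L$. It depends smoothly and pointwise on $\varphi$. The next lemma is an integrated form of the infinitesimal action computed in~\cite{Gua,CP}.

\begin{lemma}\label{lem:moser}
Let $\varphi_t$ be a smooth path of generalized almost complex deformations, and let $F_t$ be the exact isotopy generated by $v_t=\ell_t^{\varphi_t}+\eta_t\in\Gamma(E)$. For $u,w\in\Gamma(L)$ put $u_t=F_t^{-1}u^{\varphi_t}$ and $w_t=F_t^{-1}w^{\varphi_t}$. Then
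\begin{equation}\label{eq:velocity}
\langle\dot u_t,w_t\rangle=\bigl(\dot\varphi_t-\dd_{\varphi_t}\eta_t+\iota_{\ell_t}\mu(\varphi_t)\bigr)(u,w)\circ f_t ,
\end{equation}
where $f_t$ is the diffeomorphism covered by $F_t$. If all $\varphi_t$ are integrable, then $F_t\cdot\varphi_0=\varphi_t$ for all $t$ if and only if $\dot\varphi_t=\dd_{\varphi_t}\eta_t$ for all $t$.
\end{lemma}

\begin{proof}
We have $\dot u_t=F_t^{-1}\bigl(\iota_u\dot\varphi_t+[v_t,u^{\varphi_t}]\bigr)$, so~\eqref{eq:velocity} follows from Lemma~\ref{lem:bracket}. The sections $u_t$ span the maximal isotropic subbundle $F_t^{-1}L_{\varphi_t}$. This subbundle is independent of $t$ exactly when all $\dot u_t$ lie in it, that is, when~\eqref{eq:velocity} vanishes.
\end{proof}

\section{The deformation theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $L$ be a generalized complex structure on a transitive Courant algebroid $E$ over a compact manifold $M$. There exist an open neighborhood $\mathcal W\subset H^2(M,L)$ of $0$, a $C^0$-open neighborhood $\mathcal U\subset\A^2$ of $0$ consisting of generalized almost complex deformations, holomorphic maps
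\[
\kappa\colon\mathcal W\to\mathcal U,\qquad\rho\colon\mathcal U\to\mathcal W,\qquad\phi\colon\mathcal W\to H^3(M,L),
\]
and a map $F\colon\mathcal U\to\Autex(E)$ that is smooth along every smooth finite-dimensional family in $\mathcal U$, with the following properties.
\begin{enumerate}
\item $\kappa(0)=0$. For all $z\in\mathcal W$ we have $\dLs\kappa(z)=0$, $\Hp\kappa(z)=\rho(\kappa(z))=z$ and $F(\kappa(z))=\id$.
\item $\kappa(z)$ is integrable if and only if $z$ lies in $K=\phi^{-1}(0)$.
\item If $\varphi\in\mathcal U$ is integrable, then $\rho(\varphi)\in K$ and $F(\varphi)\cdot\varphi=\kappa(\rho(\varphi))$.
\item The family $\kappa$ over $K$ is locally complete at every point of $K$ and semi-universal at $0$. For holomorphic families the classifying map can be chosen holomorphic.
\end{enumerate}
\end{theorem}

We first study the flow, then obtain $\kappa$ and $\rho$ from its limit, and finally construct $F$.

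\subsection{The heat flow}

For a path $\varphi_t\in\A^2$ write
\[
\mu_t=\mu(\varphi_t),\qquad\xi_t=\dLs\varphi_t,\qquad\zeta_t=\dLs\mu_t ,
\]
and consider the equation
\begin{equation}\label{eq:flow}
\dot\varphi=-\dd_\varphi\xi-\zeta=-\Delta_L\varphi-[\varphi,\dLs\varphi]-\tfrac12\dLs[\varphi,\varphi].
\end{equation}
Using $\dot\mu=\dd_\varphi\dot\varphi$ and~\eqref{eq:bianchi}, we find along any solution
\begin{align}
\dot\xi&=-\dLs\dd_\varphi\xi=-\Delta_L\xi-\dLs[\varphi,\xi],\label{eq:xi}\\
\dot\mu&=-(\dd_\varphi\dLs+\dLs\dd_\varphi)\mu-[\mu,\xi],\label{eq:mu}\\
\dot\zeta&=-\dLs\dd_\varphi\zeta-\dLs[\mu,\xi].\label{eq:zeta}
\end{align}

Fix $0<\eps_0<\min(\eps_1,1)$ so small that the results of Appendix~\ref{sec:app} hold. We also require that every $\varphi$ with $\|\varphi\|_{C^0}\le\eps_0$ is a generalized almost complex deformation, and that~\eqref{eq:xi} and~\eqref{eq:mu} are strongly parabolic linear equations for $\xi$ and $\mu$ whenever $\|\varphi_t\|_{C^0}\le\eps_0$. By uniqueness for these equations,
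\begin{equation}\label{eq:preserved}
\text{each of the conditions $\xi=0$ and $\mu=0$ is preserved by the flow.}
\end{equation}
We will decrease $\eps_0$ once more in the next proof.

\begin{proposition}\label{prop:flow}
There are $\eps,\gamma>0$ such that for every $\varphi$ in $\mathcal B=\{\varphi\in\A^2:\|\varphi\|_{C^0}<\eps\}$, equation~\eqref{eq:flow} has a smooth solution $\varphi_t$, $t\in[0,\infty)$, with $\varphi_0=\varphi$. It depends holomorphically on $\varphi$. It satisfies $\|\varphi_t\|_{C^0}<\eps_0$ for $t\ge0$ and $\|\varphi_t\|_{C^2}<\eps_0$ for $t\ge1$. For all $k$ and all $t\ge2$,
\begin{equation}\label{eq:decay}
\|\varphi_t\|_k\le C_k,\qquad\|\xi_t\|_k+\|\zeta_t\|_k\le C_ke^{-\gamma t},
\end{equation}
with constants independent of $\varphi\in\mathcal B$.
\end{proposition}

\begin{proof}
Let $\delta=\|\varphi\|_{C^0}<\eps<\eps_0$. Let $[0,T)$ be the maximal interval on which the solution exists, satisfies $\|\varphi_t\|_{C^0}<\eps_0$, and satisfies $\|\varphi_t\|_{C^2}<\eps_0$ when $t\ge1$. By Lemma~\ref{lem:smoothing}(1),
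\begin{equation}\label{eq:short}
\|\varphi_t\|_{C^0}\le C\delta,\qquad\|\varphi_t\|_{C^2}\le C\delta/t\qquad(0<t\le1,\ t<T).
\end{equation}

For $1\le t<T$ put $y=\|\xi\|_0^2+\|\zeta\|_0^2$. Both $\xi$ and $\zeta$ lie in $\im\dLs$, and $\|\mu\|_{C^1}\le C\eps_0$. So~\eqref{eq:xi}, \eqref{eq:zeta} and Lemma~\ref{lem:coercive} give
\[
\tfrac12\dot y=-\operatorname{Re}(\dd_\varphi\xi,\dL\xi)-\operatorname{Re}(\dd_\varphi\zeta+[\mu,\xi],\dL\zeta)
\le-c\|\xi\|_1^2-c\|\zeta\|_1^2+C\eps_0\|\xi\|_1\|\zeta\|_1 .
\]
We take $\eps_0$ so small that this yields
\[
\dot y\le-c\bigl(\|\xi\|_1^2+\|\zeta\|_1^2\bigr)\le-cy .
\]
By~\eqref{eq:short} we have $y(1)\le C\delta^2$, hence $y(t)\le C\delta^2e^{-ct}$. Moreover $\|\dot\varphi\|_0\le C\|\xi\|_1+\|\zeta\|_0$. For integers $1\le j<T$ it follows that
\[
\int_j^{\min(j+1,T)}\|\dot\varphi_t\|_0\,\dd t\le C\,y(j)^{1/2}\le C\delta e^{-cj/2}.
\]
Summing over $j$ and using~\eqref{eq:short}, we get $\|\varphi_t\|_0\le C\delta$ on $[0,T)$. Lemma~\ref{lem:smoothing}(2) then gives
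\begin{equation}\label{eq:long}
\|\varphi_t\|_{C^2}\le C\delta\qquad(1\le t<T).
\end{equation}

Choose $\eps$ with $C\eps<\eps_0/2$ for the constants in~\eqref{eq:short} and~\eqref{eq:long}. Suppose that $T<\infty$. Then $\|\varphi_t\|_{C^1}$ is bounded on $[T/2,T)$, so by Lemma~\ref{lem:higher} the solution extends smoothly beyond $T$. By~\eqref{eq:short} and~\eqref{eq:long} the strict inequalities defining $T$ persist, which is a contradiction. Hence $T=\infty$.

The first bound in~\eqref{eq:decay} follows from Lemma~\ref{lem:higher} on $[t-1,t]$. The second follows, with $\gamma=c/4$, from the decay of $y$ and the interpolation inequality $\|\psi\|_k^2\le C_k\|\psi\|_0\|\psi\|_{2k}$. Holomorphic dependence on compact time intervals is part of the local theory recalled in Appendix~\ref{sec:app}.
\end{proof}

By~\eqref{eq:flow} and~\eqref{eq:decay}, $\varphi_t$ converges in $\A^2$ to a limit $\varphi_\infty$, uniformly for $\varphi\in\mathcal B$. So $\varphi\mapsto\varphi_\infty$ is holomorphic. The limit satisfies $\|\varphi_\infty\|_{C^2}\le\eps_0$ and
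\begin{equation}\label{eq:stationary}
\dLs\varphi_\infty=0,\qquad\dLs\mu(\varphi_\infty)=0 .
\end{equation}
In particular, it is a stationary point of the flow.

\subsection{Description of the family}

For $\varphi\in\mathcal B$ and $z\in\mathcal H^2\cap\mathcal B$ define
\[
\rho(\varphi)=\Hp\varphi_\infty,\qquad\kappa(z)=z_\infty,\qquad\phi(z)=\Hp[\kappa(z),\kappa(z)]=2\Hp\mu(\kappa(z)),
\]
where $z_\infty$ is the limit of the flow line starting at $z$. These maps are holomorphic, and $\kappa(0)=0$.

\begin{lemma}\label{lem:family}
Let $z\in\mathcal H^2\cap\mathcal B$.
\begin{enumerate}
\item $\kappa(z)$ is the only solution of~\eqref{eq:stationary} with $C^1$-norm at most $\eps_0$ and harmonic part $z$.
\item $\kappa(z)$ is integrable if and only if $\phi(z)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the flow line starting at $z$ we have $\xi_t=0$ by~\eqref{eq:preserved}. So $\dot\varphi_t=-\zeta_t\in\im\dLs$, and $\Hp\kappa(z)=z$. Let $\kappa'$ be another solution as in~1, and put $\kappa=\kappa(z)$. Then $\psi=\kappa-\kappa'$ lies in $\im\dLs$, and
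\[
\dLs\dd_{(\kappa+\kappa')/2}\psi=\dLs\bigl(\mu(\kappa)-\mu(\kappa')\bigr)=0 .
\]
Lemma~\ref{lem:coercive} gives $\psi=0$.

If $\mu(\kappa)=0$, then clearly $\phi(z)=0$. If $\phi(z)=0$, then $\mu(\kappa)\in\im\dLs$ by~\eqref{eq:stationary}. Since $\dd_\kappa\mu(\kappa)=0$, Lemma~\ref{lem:coercive} gives $\mu(\kappa)=0$.
\end{proof}

Equation~\eqref{eq:stationary} implies Kuranishi's equation $\kappa(z)=z-\frac12\dLs\mathrm G_L[\kappa(z),\kappa(z)]$, where $\mathrm G_L$ is the Green's operator. So $\kappa$ and $\phi$ are the family and the obstruction map used in~\cite{Gua,CP}. We set
\[
\mathcal W=\{z\in\mathcal H^2\cap\mathcal B:\kappa(z)\in\mathcal B\},\qquad\mathcal U=\{\varphi\in\mathcal B:\rho(\varphi)\in\mathcal W\}.
\]
For $z\in\mathcal W$ the point $\kappa(z)$ is stationary, so $\rho(\kappa(z))=z$ and $\kappa(z)\in\mathcal U$. The map $\rho$ is holomorphic and bounded on the $C^0$-ball $\mathcal B$. By Cauchy's estimate on complex lines, it is locally Lipschitz for the $C^0$-norm. Hence $\mathcal U$ is $C^0$-open. Finally, Lemma~\ref{lem:family} gives
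\begin{equation}\label{eq:limit}
\varphi_\infty=\kappa(\rho(\varphi))\qquad\text{for all }\varphi\in\mathcal U .
\end{equation}

\subsection{Local completeness of the family}

For $\varphi\in\mathcal U$, let $v_t\in\Gamma(E)$ be the unique real section of the form $v_t=\ell_t^{\varphi_t}-\xi_t$ with $\ell_t\in\Gamma(L)$. Let $F_t$, $t\in[0,\infty)$, be the exact isotopy that it generates.

\begin{lemma}\label{lem:Flimit}
The limit $F(\varphi)=\lim_{t\to\infty}F_t$ exists and is an exact autoequivalence. If $\varphi(s)\in\mathcal U$ depends smoothly on a finite-dimensional parameter $s$, then $s\mapsto F(\varphi(s))$ is a smooth map into $\Autex(E)$.
\end{lemma}

\begin{proof}
Differentiate~\eqref{eq:flow} and~\eqref{eq:xi} in $t$ and use~\eqref{eq:decay}. For $t\ge2$ and all $j,k$ this gives
\[
\|\partial_t^j\varphi_t\|_k\le C_{j,k},\qquad\|\partial_t^j\xi_t\|_k\le C_{j,k}e^{-\gamma t},
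\]
uniformly on $\mathcal B$. Both $\partial_t^j\varphi_t$ and $\partial_t^j\xi_t$ are holomorphic in the initial value. By Cauchy's estimates, their derivatives with respect to the initial value obey bounds of the same form, locally uniformly on $\mathcal B$.

The section $v_t$ is a smooth pointwise function of $\varphi_t$ and $\xi_t$, real linear in $\xi_t$. Therefore $v_t(s)$ and all its derivatives in $t$, $s$ and $x\in M$ are $O(e^{-\gamma t})$, locally uniformly in $s$. Substitute $t=\theta/(1-\theta)$. The path $\theta\mapsto F_{t(\theta)}$ is the exact isotopy generated by $(1-\theta)^{-2}v_{t(\theta)}(s)$. This generator extends by zero to $\theta=1$ as a smooth function of $(\theta,s,x)$. The claims follow from Theorem~\ref{thm:groups}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On the flow line of $\kappa(z)$ we have $\xi_t=0$, hence $v_t=0$ and $F(\kappa(z))=\id$. The rest of statements 1 and 2 was shown in the previous subsection.

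Let $\varphi\in\mathcal U$ be integrable. By~\eqref{eq:preserved} every $\varphi_t$ is integrable, and~\eqref{eq:flow} becomes $\dot\varphi_t=\dd_{\varphi_t}(-\xi_t)$. Lemma~\ref{lem:moser} gives $F_t\cdot\varphi=\varphi_t$. Letting $t\to\infty$ and using~\eqref{eq:limit}, we obtain $F(\varphi)\cdot\varphi=\kappa(\rho(\varphi))$. This deformation is integrable, so $\rho(\varphi)\in K$. This proves~3.

Let $\varphi(s)$ be a family with $\varphi(s_0)=\kappa(z)$, $z\in K$. Near $s_0$ it takes values in $\mathcal U$. By 1 and~3, the maps $\tau(s)=\rho(\varphi(s))$ and $F_s=F(\varphi(s))$ satisfy Definition~\ref{def:complete}. If $\varphi$ is holomorphic, so is $\tau$.

Finally let $z=0$ and $S=D$, and let $(\tau,F_s)$ be any pair as in Definition~\ref{def:complete}. Differentiate $F_s\cdot\varphi(s)=\kappa(\tau(s))$ at $s_0$. By Theorem~\ref{thm:groups}(3) and Lemma~\ref{lem:moser}, the derivative of $F_s$ contributes a term in $\im\dL$. Applying $\Hp$ gives $D\tau(s_0)=\Hp D\varphi(s_0)$, the Kodaira--Spencer map of the family.
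\end{proof}

The same maps work over non-reduced parameter spaces. We give $K$ the structure of a complex space defined by the components of $\phi$.

\begin{proposition}\label{prop:nonreduced}
Let $S$ be the complex subspace of an open set $D\subset\C^N$ defined by holomorphic functions $h_1,\dots,h_p$. Let $\varphi\colon D\to\mathcal U$ be holomorphic, with $\mu(\varphi(s))=\sum_ih_i(s)\omega_i(s)$ for holomorphic maps $\omega_i\colon D\to\A^3$. Then $\tau=\rho\circ\varphi$ induces a morphism of complex spaces $S\to K$. On a neighborhood of $S$ there are smooth maps $\psi_i$ into $\A^2$ with
\[
F(\varphi(s))^{-1}\cdot\kappa(\tau(s))=\varphi(s)+\sum_ih_i(s)\psi_i(s).
\]
\end{proposition}

\begin{proof}
Let $\omega_{i,t}(s)$ solve the linear equation~\eqref{eq:mu} along the flow line of $\varphi(s)$, with initial value $\omega_i(s)$. It is holomorphic in $s$, and $\mu_t=\sum_ih_i\omega_{i,t}$ by uniqueness. So the components of $2\Hp\mu_t$ lie in the ideal generated by the $h_i$. They converge uniformly to the components of $\phi\circ\tau$. A locally uniform limit of holomorphic functions whose germs at a point lie in a given ideal has its germ in that ideal~\cite[Thm 6.3.5]{Hor}. This proves the first claim.

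For $s\in S$ we have $F_t^{-1}L_{\varphi_t}=L_{\varphi(s)}$ for all $t\in[0,\infty]$. By compactness of $[0,\infty]$, for $s$ near $S$ the bundle $F_t^{-1}L_{\varphi_t}$ is the graph of some $\psi_t(s)\in\A^2$. By~\eqref{eq:velocity} and~\eqref{eq:flow}, $\dot\psi_t$ is obtained from
\[
\iota_{\ell_t}\mu_t-\dLs\mu_t=\sum_ih_i\bigl(\iota_{\ell_t}\omega_{i,t}-\dLs\omega_{i,t}\bigr)
\]
by complex linear bundle isomorphisms depending smoothly on $(t,s)$. Hence, for finite $t$, the difference $\psi_t-\varphi$ is a combination of the $h_i$ with smooth coefficients. An ideal of smooth functions generated by finitely many analytic functions is closed~\cite[Ch.~VI, Thm 1.1]{Mal}. We apply this in local coordinates and frames on $M$ and use a partition of unity. Since $\psi_t\to\psi_\infty$ smoothly in $(s,x)$, the same conclusion holds for $t=\infty$.
\end{proof}

\subsection{Uniqueness of the classifying map}

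For $h\in\mathcal H^1$ and $z\in\mathcal W$, Lemma~\ref{lem:coercive} provides a unique $\eta_h(z)\in h+\im\dLs$ with $\dLs\dd_{\kappa(z)}\eta_h(z)=0$. Then
\[
V_h(z)=\Hp\dd_{\kappa(z)}\eta_h(z)
\]
is a holomorphic vector field on $\mathcal W$, depending linearly on $h$.

\begin{proposition}\label{prop:orbits}
Let $z_s$, $s\in[0,1]$, be a smooth path in $\mathcal W$ with values in $K$. There is an exact isotopy $G_s$ with $G_s\cdot\kappa(z_0)=\kappa(z_s)$ for all $s$ if and only if $\dot z_s=V_{h_s}(z_s)$ for some smooth path $h_s\in\mathcal H^1$.
\end{proposition}

\begin{proof}
Write $\kappa_s=\kappa(z_s)$. By Lemma~\ref{lem:moser}, the isotopy exists if and only if $\dot\kappa_s=\dd_{\kappa_s}\eta_s$ for a smooth path $\eta_s\in\A^1$.

Suppose that $\eta_s$ is such a path. By Lemma~\ref{lem:coercive} there is a smooth path $u_s\in\A^0$ with $\dLs\dd_{\kappa_s}u_s=\dLs\eta_s$. Since $\dd_{\kappa_s}^2=0$, we may replace $\eta_s$ by $\eta_s-\dd_{\kappa_s}u_s$ and so assume that $\dLs\eta_s=0$. We also have $\dLs\dd_{\kappa_s}\eta_s=\dLs\dot\kappa_s=0$. Thus $\eta_s=\eta_{h_s}(z_s)$ with $h_s=\Hp\eta_s$, and $\dot z_s=\Hp\dot\kappa_s=V_{h_s}(z_s)$.

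Conversely, suppose that $\dot z_s=V_{h_s}(z_s)$, and put $\psi=\dot\kappa_s-\dd_{\kappa_s}\eta_{h_s}(z_s)$. Then $\Hp\psi=0$ and $\dLs\psi=0$. Differentiating $\mu(\kappa_s)=0$ shows that $\dd_{\kappa_s}\psi=0$. So $\psi=0$ by Lemma~\ref{lem:coercive}.
\end{proof}

\begin{corollary}
If all $V_h$ vanish on $K$, for instance if $H^1(M,L)=0$, then the family $\kappa$ is universal at every point of $K$.
\end{corollary}

\begin{proof}
Let $G_\theta$ be an exact isotopy and $\psi$ an integrable deformation such that all $\psi^\theta=G_\theta\cdot\psi$ lie in $\mathcal U$. The exact isotopy $F(\psi^\theta)G_\theta F(\psi)^{-1}$ carries $\kappa(\rho(\psi))$ to $\kappa(\rho(\psi^\theta))$. By Proposition~\ref{prop:orbits}, $\rho(\psi^\theta)$ is constant.

Now let $(\tau,F_s)$ be as in Definition~\ref{def:complete}, and take coordinates on $D$ centered at $s_0$. For $s\in S$ near $s_0$, the above applies to $\psi=\varphi(s)$ and $G_\theta=F_{\theta s}$. We get $\tau(s)=\rho(\kappa(\tau(s)))=\rho(\varphi(s))$.
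\end{proof}

\section{Examples showing that the hypotheses are needed}\label{sec:examples}

Let $\omega$ be an area form of total area one on $S^2$. For a generalized almost complex structure, let $\mathcal J$ be the endomorphism of $E$ with $i$-eigenbundle $L$. The bivector field $\pi\mathcal J\pi^*$ transforms naturally under autoequivalences. For $L_a=\{X+ia\,\iota_X\omega\}$, with $a$ a positive function, it is a fixed constant multiple of $(a\omega)^{-1}$. The areas below are those defined by this bivector field, normalized so that $L_a$ has area form $a\omega$.

\begin{proposition}
In Theorem~\ref{thm:main}, the set $\mathcal U$ cannot in general be replaced by an $L^p$-neighborhood of $0$ with $p<\infty$.
\end{proposition}

\begin{proof}
Take $E=TS^2\oplus T^*S^2$ and $L=L_1$. Then $L_a$ is the graph of $\varphi_a=\frac{1-a}{1+a}\varphi_*$, where $\varphi_*$ maps $X+i\iota_X\omega$ to $X-i\iota_X\omega$. Let $a$ be equal to $1$ outside a small disc and very large inside it. Then $\varphi_a$ is as small as we like in $L^p$, while the total area is as large as we like. The total area is invariant under autoequivalences, and it is bounded on a small Kuranishi family.
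\end{proof}

\begin{proposition}
There is a generalized complex structure on a non-transitive Courant algebroid over $S^2\times S^1$ such that no finite-dimensional smooth family contains all $C^\infty$-small generalized complex deformations up to autoequivalence.
\end{proposition}

\begin{proof}
Let $\mathcal F$ be the tangent bundle of the foliation by spheres, and let $E=\mathcal F\oplus\mathcal F^*$ with the leafwise Dorfman bracket. Every positive function $a$ on $S^1$ defines a generalized complex structure $L_a$, and we take $L=L_1$. If $\pi\mathcal J\pi^*$ is non-degenerate on the leaves, the areas of the leaves define a smooth function on $S^1$. Autoequivalences permute the leaves, so the set of critical values of this function is an invariant.

Consider a smooth family with $N$ real parameters. Restrict it to the open set of parameters $z$ where the area function $A_z$ is defined. The map
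\[
(z,\theta_0,\dots,\theta_N)\longmapsto\bigl(A_z(\theta_0),\dots,A_z(\theta_N)\bigr)\in\R^{N+1}
\]
has rank at most $N$ wherever all $\theta_i$ are critical points of $A_z$. By Sard's theorem, the $(N+1)$-tuples of critical values occurring in the family form a null set. Now let $b_0,\dots,b_N$ be bump functions on $S^1$ with disjoint supports and maximum $1$. The function $a=1+\sum_ic_ib_i$ has the critical values $1+c_0,\dots,1+c_N$. So for almost all small $(c_0,\dots,c_N)$, the structure $L_a$ is not equivalent to any member of the family.
\end{proof}

\appendix
\section{Parabolic estimates}\label{sec:app}

Equation~\eqref{eq:flow} has the form
\begin{equation}\label{eq:model}
\dot\varphi=-\nabla^*\nabla\varphi+\sum_{i\le1}a_i*\nabla^i\varphi+\mathcal N(\varphi),\qquad
\mathcal N(\varphi)=\sum_{i+j\le2}b_{ij}*\nabla^i\varphi*\nabla^j\varphi .
\end{equation}
Here $a_i$ and $b_{ij}$ are fixed smooth tensors and $*$ denotes complex bilinear contractions. For small $\eps_0$, the linearization at any $\varphi$ with $\|\varphi\|_{C^0}\le\eps_0$ is strongly parabolic.

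We use the standard local theory of parabolic systems on compact manifolds~\cite[\S\S5--6]{HamR}. Every smooth initial value with $\|\varphi_0\|_{C^0}<\eps_0$ has a unique smooth solution for a short time. If a solution on $[0,T]$ stays in this region, then nearby initial values also have solutions on $[0,T]$, and these depend smoothly on the initial value. The derivative with respect to the initial value solves the linearized equation, which is complex linear. So the dependence is holomorphic.

We also use the Gagliardo--Nirenberg--Moser inequality~\cite[Ch.~13, \S3]{Tay}. On $M$ or on a Euclidean ball,
\begin{equation}\label{eq:GN}
\bigl\||\nabla^iu|\,|\nabla^ju|\bigr\|_{L^2}\le C_k\|u\|_{L^\infty}\|u\|_{W^{k,2}}\qquad(i+j\le k).
\end{equation}

\begin{lemma}\label{lem:smoothing}
If $\eps_0$ is small enough, every smooth solution of~\eqref{eq:model} on $[0,T)$ with $\sup|\varphi|\le\eps_0$ satisfies:
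\begin{enumerate}
\item $\|\nabla^j\varphi_t\|_{C^0}\le Ct^{-j/2}\|\varphi_0\|_{C^0}$ for $j=0,1,2$ and $0<t\le1$, $t<T$;
\item $\|\varphi_t\|_{C^2}\le C\|\varphi_{t-1}\|_0$ for $1\le t<T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in M$, a time $0<t_0\le1$ with $t_0<T$, and an integer $m>n/2+2$. Replace $g$ by $g/t_0$ and $t$ by $s=t/t_0$, keeping the bundle metric and the connection. The equation keeps the form~\eqref{eq:model}. The norms of $a_i$ and $b_{ij}$ are multiplied by $t_0^{(2-i)/2}$ and $t_0^{(2-i-j)/2}$, and each covariant derivative contributes a further factor $t_0^{1/2}$. So the coefficients, the curvatures and all their derivatives are bounded independently of $t_0$, and the injectivity radius is bounded below. All constants in this proof are independent of $x$ and $t_0$.

In the new metric put $w=e^{-\operatorname{dist}(x,\cdot)}$. Then $|\nabla w|\le w$ almost everywhere. Also $\int w\le C$, because balls of radius $r$ have volume at most $Cr^n$. Write $\|\cdot\|_w$ for the $L^2$-norm with weight $w$, and let
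\[
e_j(s)=\sum_{i\le j}\|\nabla^i\varphi\|_w^2 .
\]
Cover $M$ with bounded overlap by balls of a fixed small radius. On each ball $w$ is comparable to a constant, and~\eqref{eq:GN} holds with a uniform constant. Summing over the balls gives
\begin{equation}\label{eq:Nw}
\|\nabla^l\mathcal N(\varphi)\|_w\le C\eps_0\,e_{l+2}^{1/2}\qquad(l\le m-1).
\end{equation}

For $0\le i\le m$ we compute $\frac12\frac{\dd}{\dd s}\|\nabla^i\varphi\|_w^2=\operatorname{Re}\int w\langle\nabla^i\varphi,\nabla^i\partial_s\varphi\rangle$. After commuting derivatives and integrating by parts, the linear terms contribute at most
\[
-\|\nabla^{i+1}\varphi\|_w^2+Ce_i^{1/2}e_{i+1}^{1/2}.
\]
For $i\ge1$, one integration by parts and~\eqref{eq:Nw} bound the contribution of $\mathcal N$ by
\[
Ce_{i+1}^{1/2}\|\nabla^{i-1}\mathcal N(\varphi)\|_w\le C\eps_0e_{i+1}.
\]
For $i=0$ we integrate by parts only in the terms containing $\nabla^2\varphi$. Each resulting term is cubic and contains an undifferentiated factor $\varphi$, so the contribution is again at most $C\eps_0e_1$. We sum over $i\le j$ and use Young's inequality. For small $\eps_0$ we obtain
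\[
e_j'+e_{j+1}\le Ce_j\qquad(0\le j\le m).
\]
The case $j=0$ gives $e_0(1)+\int_0^1e_1\,\dd s\le Ce_0(0)$. For $j\ge1$ and $s\le1$ we have
\[
(s^je_j)'+s^je_{j+1}\le Cs^{j-1}e_j .
\]
By induction, $e_j(1)+\int_0^1s^je_{j+1}\,\dd s\le Ce_0(0)$ for all $j\le m$. The Sobolev inequality on a ball around $x$ now gives
\[
\max_{j\le2}|\nabla^j\varphi|^2(x,s=1)\le Ce_m(1)\le Ce_0(0).
\]
Since $e_0(0)\le C\|\varphi_0\|_{C^0}^2$, undoing the scaling proves~1. For $t_0=1$ we also have $e_0(0)\le\|\varphi_0\|_0^2$, and~2 follows by a translation in time.
\end{proof}

\begin{lemma}\label{lem:higher}
If $\eps_0$ is small enough, every smooth solution of~\eqref{eq:model} with $\sup|\varphi|\le\eps_0$ satisfies, for all $k\ge0$,
\begin{equation}\label{eq:higher}
\frac{\dd}{\dd t}\|\varphi\|_k^2+\|\varphi\|_{k+1}^2\le C_k\bigl(1+\|\varphi\|_{C^1}\bigr)^2\|\varphi\|_k^2 .
\end{equation}
Consequently, a solution on $[0,T)$ with $T<\infty$, $\sup|\varphi|<\eps_0$ and bounded $C^1$-norm extends smoothly beyond $T$. If $\|\varphi\|_{C^1}\le1$ on $[t-1,t]$, then $\|\varphi_t\|_k\le C_k\|\varphi_{t-1}\|_0$.
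\end{lemma}

\begin{proof}
The point is that $\eps_0$ must not depend on $k$. Let $b*\varphi*\nabla^2\varphi$ be the part of $\mathcal N$ containing second derivatives. Commuting derivatives gives
\[
\partial_t\nabla^i\varphi=-\nabla^*\nabla(\nabla^i\varphi)+b*\varphi*\nabla^2(\nabla^i\varphi)+\mathcal R_i .
\]
Here $b*\varphi$ acts trivially on the $i$ additional tensor indices, so its norm is at most $C\eps_0$ with $C$ independent of $i$. The remainder $\mathcal R_i$ consists of linear terms of order at most $i+1$ and of products $\nabla^p\varphi*\nabla^q\varphi$ with $p+q\le i+2$ and $p,q\le i+1$. When $p,q\ge1$ we apply~\eqref{eq:GN} to $\nabla\varphi$, and otherwise we bound the undifferentiated factor pointwise. This gives
\[
\|\mathcal R_i\|_0\le C_i\bigl(1+\|\varphi\|_{C^1}\bigr)\|\varphi\|_{i+1}.
\]
Pair the equation with $\nabla^i\varphi$, integrate the two leading terms by parts, and sum over $i\le k$. The result is
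\[
\frac12\frac{\dd}{\dd t}\|\varphi\|_k^2\le-(1-C\eps_0)\sum_{i=1}^{k+1}\|\nabla^i\varphi\|_0^2+C_k\bigl(1+\|\varphi\|_{C^1}\bigr)\|\varphi\|_k\|\varphi\|_{k+1},
\]
with $C$ independent of $k$. For $C\eps_0\le\frac14$, Young's inequality gives~\eqref{eq:higher}.

If the $C^1$-norm is bounded on $[0,T)$, then all Sobolev norms are bounded by Gronwall's inequality. So $\varphi_t$ converges smoothly as $t\to T$, and the local theory extends the solution. The last claim follows from~\eqref{eq:higher} by the induction used in Lemma~\ref{lem:smoothing}.
\end{proof}

\end{document}
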